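# Thermal properties of the Tavis–Cummings model in polylogarithmic time, across the superradiant transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ensemble of $N$ spin-$1/2$ particles coupled to a cavity mode is commonly described by the Tavis–Cummings model. Gunderman, Borneman and Cory showed how to compute its thermal properties, on resonance and at weak coupling, in time $\Theta(\sqrt N)$ to second order in the coupling and in time $O(N^{3/2}\log N)$ to machine precision. We give a deterministic algorithm that computes the full partition function to relative error $\epsilon$ in time polynomial in $\log N$ and $\log(1/\epsilon)$. It works at every temperature, on or off resonance, and for collective couplings up to any fixed multiple of the bare frequencies. This range includes the critical point and the superradiant phase. The energy, the magnetization, and the mean and variance of the photon number follow with the same scaling. For ensembles with arbitrary inhomogeneous frequencies and couplings, we also prove explicit two-sided bounds on the partition function throughout the normal phase, with relative width $O(1/N)$.

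## I. Introduction

We study $N$ spins that exchange excitations with a single cavity mode. In units with $\hbar=k_B=1$, the Tavis–Cummings (TC) Hamiltonian [1] is

$$
H=\omega_c\hat n+\omega_sS+gV,\qquad \hat n=a^\dagger a,\quad S=J_z+\tfrac N2,\quad V=aJ_++a^\dagger J_- . \tag{1}
$$

Our question is how quickly $Z=\operatorname{tr}e^{-\beta H}$ and the associated thermal averages can be computed when $N$ is macroscopic.

The closest earlier work is that of Gunderman, Borneman and Cory [2], which builds on the block structure analyzed in [3]. For $\omega_c=\omega_s$ and $g\sqrt N\ll\omega_s$, they obtain the $g^2$ term of $Z$ in time $\Theta(\sqrt N)$, higher terms in time $\Theta(N^{3/2})$, and machine precision in time $O(N^{3/2}\log N)$. They argue that $\sqrt N$ is optimal, because that many angular momenta are populated. That count only constrains algorithms that visit each populated subspace, and ours does not.

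General-purpose methods are slower. Permutation symmetry gives runtimes polynomial in $N$ [4]. Recent algorithms for local spin Hamiltonians take time $O(N^2\epsilon^{-2})$ at high temperature [5] and $2^{o(N)}$ at any fixed temperature [6].

A separate literature treats the limit $N\to\infty$. Hepp and Lieb [7] and Wang and Hioe [8] found the limiting free energy and the superradiant transition. Popov and Fedotov [9] and later authors [10, 11] obtained the Gaussian fluctuations about that limit. At a given $N$, these formulas have a fixed error that cannot be reduced on request. We use their mean-field solution as a reference point. We also use the known correspondence between TC blocks and quasi-exactly solvable sextic oscillators [12, 13]. What we add is a compression of the populated blocks with exponentially small error, and a way to sum the compressed blocks without listing them. To our knowledge, no previous algorithm reaches arbitrary precision in time polylogarithmic in $N$.

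Section II sets the notation, and Section III treats the normal phase. Section IV describes the compression. Section V states the main result, and Section VI considers experimental parameters. The proofs are in the appendices.

## II. Definitions

The total angular momentum $j$ and the excitation number $K=\hat n+S$ are conserved. Put $M=2j$ and $k_0=(N-M)/2$, and write the eigenvalue of $K$ as $k_0+\kappa$ with $\kappa\ge0$. The block $(M,\kappa)$ occurs

$$
d_M=\binom N{k_0}-\binom N{k_0-1}
$$

times. On it, $H=\omega_sk_0+\omega_c\kappa+B(M,\kappa)$. With $\Delta=\omega_s-\omega_c$ and a suitable choice of signs for the basis, $B$ is the symmetric tridiagonal matrix

$$
B_{ss}=\Delta s,\qquad B_{s,s+1}=-g\sqrt{(s+1)(M-s)(\kappa-s)}, \tag{2}
$$

whose rows are indexed by $0\le s\le p:=\min(M,\kappa)$. At $g=0$ the partition function is $Z_0=(1-e^{-\beta\omega_c})^{-1}(1+e^{-\beta\omega_s})^N$.

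Let $\lambda=g\sqrt N$ and $\omega_{\min}=\min(\omega_c,\omega_s)$, and define

$$
\varrho=\frac{\lambda^2\tanh(\beta\omega_s/2)}{\omega_c\omega_s},\qquad
\Gamma=\max\Big\{2,\frac{\omega_c}{\omega_s},\frac{\omega_s}{\omega_c},\frac\lambda{\omega_s}\Big\}.
$$

The normal phase is $\varrho<1$ and the superradiant phase is $\varrho>1$. In the usual thermodynamic limit, $\Gamma$ is a constant.

The inputs $\beta,\omega_c,\omega_s,g$ are positive rationals of at most $b$ bits, and the target error is $\epsilon\le1/2$. Set

$$
P=\Gamma+b+\log(N/\epsilon).
$$

We write "poly" for a quantity bounded by $P^C$, where $C$ is an absolute constant. Runtimes count bit operations unless stated otherwise.

## III. The normal phase

### A. Inhomogeneous ensembles

In this subsection, spin $i$ has its own frequency $\omega_i>0$ and real coupling $g_i$, so $j$ need not be conserved. For $\nu\in(2\pi/\beta)\mathbb Z$, define

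$$
Q_\nu=\sum_i\frac{g_i^2\tanh(\beta\omega_i/2)}{(\omega_c-\mathrm i\nu)(\omega_i-\mathrm i\nu)},\qquad
\mathcal R=\prod_\nu\frac1{1-Q_\nu}.
$$

We set $\varrho=Q_0$, which agrees with the definition above in the uniform case.

**Theorem 1.** *If $\varrho<1$, then for every $N$ and $\beta$,*

$$
\mathcal R\left[1-\frac{\varrho\,\beta^2\coth(\beta\omega_c/2)}{4(1-\varrho)^2}\max_ig_i^2\right]\le\frac Z{Z_0}\le\mathcal R. \tag{3}
$$

*As a power series in the $g_i^2$, the ratio $Z/Z_0$ has nonnegative coefficients, each at most the corresponding coefficient of $\mathcal R$.*

The quantity $\mathcal R$ is the familiar Gaussian approximation [9–11]. The theorem shows that it is an upper bound at finite $N$ and makes its error explicit. When $g_i=O(N^{-1/2})$, at fixed temperature and away from $\varrho=1$, the relative error is $O(1/N)$ however broad the inhomogeneity.

### B. Uniform ensembles

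For the Hamiltonian (1), the product formula for $\sinh$ gives

$$
\mathcal R=\frac{(1-e^{-\beta\omega_c})(1-e^{-\beta\omega_s})}{(1-e^{-\beta\omega_+})(1-e^{-\beta\omega_-})}, \tag{4}
$$

where $\omega_\pm$ are the roots of $(\omega-\omega_c)(\omega-\omega_s)=\varrho\,\omega_c\omega_s$.

The proof of Theorem 1 shows that $Z/Z_0$ and $\mathcal R$ have the same $g^2$ term. On resonance, $\omega_c=\omega_s=\omega_0$, the quantity that [2] computes in time $\Theta(\sqrt N)$ is therefore

$$
\frac{Z_{\rm pert}}{Z_0}=\frac{N(\beta g)^2}{2\sinh\beta\omega_0}. \tag{5}
$$

The coefficient bound also controls all higher orders.

**Corollary 2.** *Suppose $\varrho\le2/3$. Given $e^{-\beta\omega_c}$ and $e^{-\beta\omega_s}$, one can compute $Z/Z_0$ to relative error $\epsilon$ with $(\log(2/\epsilon))^{O(1)}$ arithmetic operations, independently of $N$ and of the temperature. The bit cost of computing $\log Z$ to additive error $\epsilon$ is poly.*

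This already covers the whole regime considered in [2]. The bound $\mathcal R$ diverges at $\varrho=1$, so the rest of the phase diagram needs a different approach.

## IV. Populated blocks and their compression

The populated blocks form a window around a mean-field point $(M_*,\kappa_*)$. The window has side $\sqrt N\cdot\mathrm{poly}$, and a block in it can have dimension of order $N$. We must therefore reduce both the size of the blocks and their number.

For the size, we use the fact that the spectrum of $B(M,\kappa)$ is exactly the bottom of the spectrum of a radial sextic oscillator. The labels $M$ and $\kappa$ enter that oscillator only through its potential, and they do so polynomially. We show that, throughout the window, every low-lying eigenfunction is concentrated on one common interval. On that interval it is approximated exponentially well by a polynomial of degree poly. A single small basis thus serves the whole window. In this basis the blocks become one matrix $\tilde B(M,\kappa)$ of size poly, whose entries are quadratic in $(M,\kappa)$. The potential well stays nondegenerate at $\varrho=1$, so the critical point needs no special treatment.

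The polynomial dependence then takes care of the number of blocks. At moderate temperatures, $\operatorname{tr}e^{-\beta\tilde B}$ can be replaced by a polynomial in $(M,\kappa)$. The sum over the window reduces to moments of a binomial and a geometric distribution. At very low temperatures only $M=N$ contributes, and the remaining sum over $\kappa$ is done by piecewise polynomial approximation.

## V. Rapid simulation at all temperatures

**Theorem 3.** *There is a deterministic algorithm that computes $\log Z$ for the Hamiltonian (1), to additive error $\epsilon$, in time polynomial in $\log N$, $\log(1/\epsilon)$, $b$ and $\Gamma$.*

The temperature enters the runtime only through the number of bits used to specify it.

**Corollary 4.** *The thermal averages $\langle H\rangle$, $\langle J_z\rangle$, $\langle\mathbf J^2\rangle$ and $\langle\hat n\rangle$, and the variance of $\hat n$, can each be computed to additive error $\epsilon$ in time polynomial in the same quantities.*

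The table compares the runtimes at fixed $\Gamma$ and $b$.

| Method | Regime | Error | Cost |
|---|---|---|---|
| Ref. [2] | resonant, weak coupling | $O(g^4)$ | $\Theta(\sqrt N)$ |
| Ref. [2] | resonant, weak coupling | machine precision | $O(N^{3/2}\log N)$ |
| Eq. (4) | $\varrho<1$ | given by (3) | $O(1)$ operations |
| Corollary 2 | $\varrho\le2/3$ | any $\epsilon$ | $\mathrm{polylog}(1/\epsilon)$ operations |
| Theorem 3 | all phases and temperatures | any $\epsilon$ | $\mathrm{polylog}(N/\epsilon)$ bit operations |

## VI. Predictions for large ensembles

Reference [2] takes $\omega_0=2\pi\times10$ GHz, $g=2\pi\times100$ Hz and $T=0.3$ K, so that $\beta\omega_0\approx1.6$ and $g/\omega_0=10^{-8}$. It computes up to $N=1000$ and extrapolates the free-energy shift to $N\approx10^{16}$.

Our bounds apply directly at that size. Here $\varrho\approx0.66\times10^{-16}N$, so the model becomes critical at $N\approx1.5\times10^{16}$. At $N=10^{16}$, Theorem 1 shows that Eq. (4) has relative error below $6\times10^{-16}$. It gives $Z/Z_0\approx2.63$, whereas the second-order formula (5) gives $1.54$. Higher orders are thus essential at this size. Near and beyond the critical size, Theorem 3 supplies the answer.

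These are statements about the Hamiltonian (1). Whether the rotating-wave approximation describes a given device at such couplings is a separate question.

## VII. Conclusion

For bounded $\Gamma$, the thermodynamics of the uniform TC model can be computed in time polynomial in the number of digits of the input and the output. This is an exponential improvement in $N$ over [2], and it needs neither resonance nor weak coupling.

We have not optimized the exponent in Theorem 3 or implemented the algorithm. At weak coupling, Eq. (4) and Corollary 2 are the simpler tools. We leave open whether the dependence on $\Gamma$ can be made logarithmic, and whether inhomogeneous ensembles admit a comparable high-precision algorithm.

## Appendix A. Normal phase bounds

**Proof of Theorem 1.** For $0<t<\beta$, let

$$
G(t)=\frac{e^{-\omega_ct}}{1-e^{-\beta\omega_c}},\qquad F_i(t)=\frac{e^{-\omega_it}}{1+e^{-\beta\omega_i}},
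$$

and extend both with period $\beta$. Expand $Z/Z_0$ in its Dyson series, working in each finite-dimensional eigenspace of $K$. Only even orders contribute. Every term is nonnegative, so the sums may be rearranged freely. By Wick's theorem for the cavity, the term of order $2n$ is

$$
\frac1{n!^2}\int_{[0,\beta]^{2n}}d^nt\,d^ns\;\operatorname{per}[G(t_\alpha-s_{\alpha'})]\sum_{\mathbf i,\mathbf j}\Big\langle\mathcal T\prod_{\alpha=1}^n g_{i_\alpha}\sigma_+^{(i_\alpha)}(t_\alpha)\,g_{j_\alpha}\sigma_-^{(j_\alpha)}(s_\alpha)\Big\rangle_0 ,
$$

where per denotes the permanent.

The expectation factorizes over spins. A single spin is a single fermionic mode. Its factor is therefore the absolute value of a determinant whose entries have modulus $F_i(s-t)$. This is at most the permanent of those moduli, with equality if the spin is raised at most once.

Replace every such factor by the permanent. The sum over $\mathbf i,\mathbf j$ becomes $\operatorname{per}[\Sigma(s_{\alpha'}-t_\alpha)]$, where $\Sigma=\sum_ig_i^2F_i$. Let $Q$ be convolution by $G*\Sigma$, whose eigenvalues are the $Q_\nu$. The term of order $2n$ becomes

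$$
\frac1{n!}\sum_{\pi\in S_n}\ \prod_{\text{cycles of }\pi}\operatorname{tr}Q^{\text{length}}.
$$

Since $|Q_\nu|\le\varrho<1$, the sum over $n$ is $\exp\sum_{l\ge1}\operatorname{tr}Q^l/l=\mathcal R$. This proves the coefficient bound, with equality for monomials that are multilinear in the variables $u_i=g_i^2$.

Every other monomial contains some $u_i^2$. Hence

$$
0\le\mathcal R-Z/Z_0\le\tfrac12\sum_iu_i^2\,\partial_{u_i}^2\mathcal R .
$$

Let $Q_\nu^{(i)}$ be the $i$th summand of $Q_\nu$, and let $\theta_i=\sum_\nu|Q^{(i)}_\nu|$. Then

$$
\frac{u_i^2\partial^2_{u_i}\mathcal R}{\mathcal R}=\Big(\sum_\nu\frac{Q^{(i)}_\nu}{1-Q_\nu}\Big)^2+\sum_\nu\Big(\frac{Q^{(i)}_\nu}{1-Q_\nu}\Big)^2\le\frac{2\theta_i^2}{(1-\varrho)^2}.
$$

The Cauchy–Schwarz inequality and the identity $\sum_\nu(\omega^2+\nu^2)^{-1}=\frac\beta{2\omega}\coth\frac{\beta\omega}2$ give

$$
\theta_i^2\le\frac{\beta^2g_i^4\tanh(\beta\omega_i/2)\coth(\beta\omega_c/2)}{4\omega_c\omega_i}.
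$$

Summing over $i$ proves (3). ∎

**Proof of Corollary 2.** In (4) we have $\omega_+\ge\max(\omega_c,\omega_s)$ and $\omega_{\min}(1-\varrho)/2\le\omega_-\le\omega_{\min}$. Therefore

$$
\mathcal R\le\frac{1-e^{-\beta\omega_{\min}}}{1-e^{-\beta\omega_-}}\le\frac2{1-\varrho}. \tag{A1}
$$

Apply this with $g^2$ multiplied by $5/4$. By the coefficient bound, the terms of $Z/Z_0$ beyond order $g^{2n}$ total at most $12(4/5)^n$. Since $Z/Z_0\ge1$, it suffices to keep $O(\log(2/\epsilon))$ orders.

The term of order $n$ is $\langle D_n(\beta)\rangle_0$, where $D_0=1$ and

$$
D_n(t)=-g\int_0^t\big(e^{\Delta t'}aJ_++e^{-\Delta t'}a^\dagger J_-\big)D_{n-1}(t')\,dt'.
$$

Use the commutation relations to write $D_n$ in the ordered monomials $a^{\dagger i_1}a^{i_2}J_+^{i_3}J_z^{i_4}J_-^{i_5}$, with all exponents at most $n$. The coefficients are combinations of $t^le^{l'\Delta t}$ with $l,|l'|\le n$. Each step of the recursion therefore takes $n^{O(1)}$ operations.

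The expectations of the monomials follow from $\langle a^{\dagger i}a^{i'}\rangle_0=\delta_{ii'}\,i!\,(e^{\beta\omega_c}-1)^{-i}$ and

$$
\langle e^{\alpha J_+}e^{\theta J_z}e^{\alpha'J_-}\rangle_0=\big[fe^{\theta/2}+(1-f+f\alpha\alpha')e^{-\theta/2}\big]^N,\qquad f=\frac1{e^{\beta\omega_s}+1}.
$$

The bracket has constant term 1. The binomial series thus gives the required coefficients in a number of operations independent of $N$.

For the bit cost, first suppose $\beta\omega_{\min}\ge6\log(4/\epsilon)$. Then (A1) shows that $\log Z_0$ is accurate enough. Otherwise $\beta|\Delta|\le\mathrm{poly}$. In that case every quantity above is a polynomial of degree poly, with coefficients and arguments bounded by $e^{\rm poly}$, so poly bits of precision suffice. ∎

## Appendix B. The populated window

### Conventions

We may assume $\varrho\ge1/2$, since otherwise Corollary 2 applies. The two ranges overlap, so a rough estimate of $\varrho$ is enough to choose between them. This assumption gives $\lambda^2\ge\omega_c\omega_s/2$ and $\beta\omega_s\ge\Gamma^{-3}$.

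In Appendices B–E we choose the unit of energy so that

$$
\min\{\beta,\ \lceil\log_2(4N/\epsilon)\rceil/\omega_s\}=1.
$$

Then $\omega_c,\omega_s,\lambda$ and their reciprocals are all at most poly, and $1\le\beta\le2^{2b}$. Moreover,

$$
\beta>1\quad\Longrightarrow\quad Ne^{-\omega_s}\le\epsilon/4. \tag{B1}
$$

Put $L=\lceil\log(\beta/\epsilon)\rceil$. Below we choose parameters $R,Y_0,A,\tau,r$, in that order, each bounded by a fixed power of $P$. We assume $N\ge P^{C_0}$, where the absolute constant $C_0$ is chosen last. Thus $g=\lambda/\sqrt N$ is smaller than any inverse power of $P$ that we need. Smaller $N$ is treated in Appendix E.

### A lower bound on the energies

For $t<\omega_c$, completing the square gives

$$
(\omega_c-t)\hat n+gV\ge-\frac{g^2}{\omega_c-t}J_+J_- . \tag{B2}
$$

In the basis of (2), $J_+J_-=s(M+1-s)$ and $\hat n=\kappa-s$. Minimizing over real $s\ge0$, we obtain

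$$
\omega_c\kappa+B(M,\kappa)\ge t\kappa-N\gamma\Big(\frac{M+1}N,t\Big), \tag{B3}
$$

where, with $(\cdot)_+$ denoting the positive part,

$$
\gamma(m,t)=\frac{\big(\lambda^2m-(\omega_c-t)(\omega_s-t)\big)_+^2}{4\lambda^2(\omega_c-t)}.
$$

For $0\le m\le2$ and $|t|\le\omega_c/2$, the function $\gamma$, its gradient, and the Lipschitz constant of its gradient are all at most poly.

### The reference point

Let $\mathcal S(m)$ be the binary entropy of $(1-m)/2$, in natural units. For $0\le m\le 1$, define

$$
\phi(m)=\mathcal S(m)-\tfrac12\omega_s(1-m)+\gamma(m,0).
$$

Then

$$
\phi'(m)=\tfrac12\Omega(m)-\operatorname{artanh}m,\qquad\Omega(m)=\max\{\omega_s,\lambda^2m/\omega_c\}.
$$

The function $\phi'(m)/m+m^2/3$ is nonincreasing. Hence $\phi'$ has a unique zero $m_*\in(0,1)$, and integration gives

$$
\phi(m_*)-\phi(m)\ge\frac{(m^2-m_*^2)^2}{12}\ge\frac{m_*^2}{12}(m-m_*)^2. \tag{B4}
$$

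Put $\Omega_*=\Omega(m_*)$ and $z=(\Omega_*-\omega_s)/2$. Note that $m_*=\tanh(\Omega_*/2)\ge1/\mathrm{poly}$. Define $x_*$ and $y_*$ by

$$
x_*-y_*=\Delta,\qquad(x_*+z)(y_*-z)=\lambda^2m_*,\qquad x_*+z>0.
$$

There are two cases.

- If $z>0$, then $x_*=\omega_s+z$ and $y_*=\omega_c+z$.
- If $z=0$, then $x_*y_*=\lambda^2m_*\le\omega_c\omega_s$, so $x_*\le\omega_s$ and $y_*\le\omega_c$.

In both cases $x_*$ and $y_*$ lie between $1/\mathrm{poly}$ and poly. The number $c=\omega_c-y_*+z$ satisfies $c\ge0$ and $cz=0$. Define

$$
M_*=Nm_*=\frac{(x_*+z)(y_*-z)}{g^2},\qquad\kappa_*=N\partial_t\gamma(m_*,0)=\frac{z(x_*+y_*-z)}{g^2}, \tag{B5}
$$

$$
E_*=\frac{\omega_cx_*z}{g^2}-Nz,\qquad Z_*=e^{-E_*}(1+e^{-\Omega_*})^N.
$$

Substituting $\log(1+e^{-\Omega_*})=\mathcal S(m_*)-\Omega_*(1-m_*)/2$ shows that $Z_*=e^{N\phi(m_*)}$. Since $m_*$ maximizes $\phi$ and $\gamma\ge0$, we also have $Z_*\ge(1+e^{-\omega_s})^N$.

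Now put the cavity in the coherent state of amplitude $\sqrt{x_*z}/g$. Each spin then sees a Hamiltonian with eigenvalues $-z$ and $\Omega_*-z$. Apply Jensen's inequality to the resulting $2^N$ orthonormal product states, and the variational principle to the lowest one. This gives

$$
Z(1)\ge Z_*,\qquad E_{\rm gs}\le E_*, \tag{B6}
$$

where $Z(1)$ is the partition function at $\beta=1$ and $E_{\rm gs}$ is the ground energy.

**Lemma 5.** *There is $R\le\mathrm{poly}$ such that the blocks outside*

$$
\mathcal W=\{(M,\kappa):\ |M-M_*|\le R\sqrt N,\ |\kappa-\kappa_*|\le R\sqrt N\}
$$

*contribute at most $e^{-L}Z_*$ to $Z(1)$.*

*Proof.* Let $W$ be the contribution of the block $(M,\kappa)$, including its multiplicity. Put $m=M/N$ and $\xi=\sqrt N(m-m_*)$. From $d_M\le e^{N\mathcal S(m)}$ and (B3),

$$
\log W\le\log(N+1)+N\phi(m)-t\kappa+N\big[\gamma(m+1/N,t)-\gamma(m,0)\big].
$$

Take $t=\pm N^{-1/2}$, with the sign of $\kappa-\kappa_*$. By the bounds on $\gamma$, the last term is at most $t\kappa_*+(1+|\xi|)\,\mathrm{poly}$. With (B4), this gives

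$$
\log\frac W{Z_*}\le(1+|\xi|)\,\mathrm{poly}-\frac{m_*^2\xi^2}{12}-\frac{|\kappa-\kappa_*|}{\sqrt N}\le\mathrm{poly}-\frac{|M-M_*|+|\kappa-\kappa_*|}{\sqrt N}.
$$

The sum of $W/Z_*$ outside $\mathcal W$ is therefore $O(Ne^{\mathrm{poly}-R})$. ∎

For $C_0$ large enough, $\mathcal W$ contains at most $N^2$ pairs, and $M\ge M_*/2$ throughout it.

## Appendix C. Compression of the blocks

Put $\ell=M-\kappa$ and $\chi=(M+\kappa)/2+1$. The next lemma is the correspondence of [12, 13]. We derive it in the form we need.

**Lemma 6.** *The eigenvalues of $B(M,\kappa)$ are the lowest $p+1$ eigenvalues of the operator*

$$
h=-g^2\partial_x\,x\,\partial_x+U(x),\qquad U(x)=\frac{x(x-\Delta)^2}{4g^2}+\frac{g^2\ell^2}{4x}-\chi(x-\Delta)-\frac\Delta2,
$$

*on $L^2(0,\infty)$, with the regular boundary condition at $0$.*

*Proof.* Let $w=x/g$, and consider

$$
\mathcal D=\Delta(p-w\partial_w)-g\big[w(p-w\partial_w)+w\partial_w^2+(|\ell|+1)\partial_w\big].
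$$

It acts on monomials by

$$
\mathcal Dw^u=\Delta(p-u)w^u-g(p-u)w^{u+1}-gu(u+|\ell|)w^{u-1},
$$

so it preserves the polynomials of degree at most $p$. With $s=p-u$, its matrix has the same diagonal as $B$, and the same products of opposite off-diagonal entries. It therefore has the same $p+1$ distinct eigenvalues.

Let $\rho=w^{|\ell|/2}e^{\Delta w/(2g)-w^2/4}$. Direct differentiation gives $\rho\,\mathcal D\rho^{-1}=h$.

If $w$ is regarded as the squared radius in the plane, then $h$ is the angular momentum $\ell$ sector of a Schrödinger operator with a confining sextic potential. The functions $\rho\times$polynomial correspond to Schwartz functions, so they lie in its domain. By Sturm's oscillation theorem [14], the eigenfunction of index $i=0,1,\dots$ has exactly $i$ zeros in $(0,\infty)$. Our $p+1$ eigenfunctions have at most $p$ zeros each, so they are the lowest ones. ∎

### Expansion about the reference point

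Substitute $x=x_*+gv$. Expanding the cubic term and the $1/x$ term about $x_*$ gives the exact identity

$$
U=U(x_*)+\eta v+\frac{v^2}4\Big(x+2y_*+\frac{g^4\ell^2}{x_*^2\,x}\Big),\qquad\eta=gU'(x_*).
$$

Put $\ell_*=M_*-\kappa_*$. By (B5),

$$
g^2\ell_*=x_*(y_*-2z),\qquad g^2(M_*+\kappa_*)=x_*y_*+2z(y_*-z).
$$

These relations give

$$
\eta=-g\Big[\frac{g^2(\ell^2-\ell_*^2)}{4x_*^2}+\chi-\frac{M_*+\kappa_*}2\Big]
$$

and

$$
\omega_sk_0+\omega_c\kappa+U(x_*)=E_*+\Omega_*k_0+c\kappa+U_1,\qquad U_1=\frac{g^2(\ell-\ell_*)^2}{4x_*}-y_*-\frac\Delta2 .
$$

The energies of $H$ in the block are therefore

$$
E_*+\Omega_*k_0+c\kappa+\mu_i,\qquad0\le i\le p, \tag{C1}
$$

where $\mu_0<\mu_1<\cdots$ are the eigenvalues of

$$
h_*=-\partial_v\,x\,\partial_v+Y,\qquad Y=U_1+\eta v+\frac{v^2}4\Big(x+2y_*+\frac{g^4\ell^2}{x_*^2\,x}\Big).
$$

On $\mathcal W$, each of $g^2|\ell|$, $|\eta|$ and $|U_1|$ is at most poly. Hence there is $0\le Y_0\le\mathrm{poly}$ such that, for all blocks in $\mathcal W$ and all $x>0$,

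$$
Y\ge y_*v^2/4-Y_0. \tag{C2}
$$

Set $A=L+Y_0+4\log N$.

**Lemma 7.** *There are $r\le\mathrm{poly}$ and a real symmetric $r\times r$ matrix $\tilde B(M,\kappa)$ whose entries are polynomials of degree at most two. Their coefficients are computable to poly bits in poly time. For every block in $\mathcal W$:*

1. *$\|\tilde B\|\le\mathrm{poly}$;*
2. *at most $r$ of the $\mu_i$ are less than or equal to $A$;*
3. *the ordered eigenvalues of $\tilde B$ satisfy $\tilde\mu_i\ge\mu_i$, and $\tilde\mu_i\le\mu_i+e^{-A}$ whenever $\mu_i\le A$.*

*Proof.* By (C2), we can choose $1\le\tau_0\le\mathrm{poly}$ so that $Y\ge A+2x_*+1$ for $|v|\ge\tau_0$. Let $\tau=\tau_0+\tau_1+1$, with $\tau_1\le\mathrm{poly}$ fixed below. Taking $C_0$ large ensures that $4g\tau\le x_*$ and $r\le M_*/2$.

Let $\mathcal V$ be the $r$-dimensional space of polynomials of degree at most $r+1$ that vanish at $\pm\tau$, extended by zero outside $I=[-\tau,\tau]$. Define $\tilde B$ as the matrix of the quadratic form of $h_*$ in an orthonormal basis of $\mathcal V$. We take the normalized Jacobi polynomials $(\tau^2-v^2)P_n^{(2,2)}(v/\tau)$ as the basis.

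This basis does not depend on the block, and $Y$ is quadratic in $(M,\kappa)$. The entries of $\tilde B$ are therefore quadratic as well. Their coefficients are integrals of polynomials, or of polynomials divided by $x$. For the latter, expand $1/x$ in a geometric series, whose ratio is at most $1/4$ on $I$. Markov's inequality $\|f'\|_2\le O(r^2/\tau)\|f\|_2$ proves item 1. The min–max principle gives $\tilde\mu_i\ge\mu_i$.

For the remaining claims, define

$$
\|f\|_h^2=\int\big(xf'^2+(Y+Y_0+1)f^2\big)\,dv\ \ge\ \|f\|_2^2 .
$$

Let $\psi$ be a real normalized eigenfunction with eigenvalue $\mu\le A$. We will find $\tilde\psi\in\mathcal V$ with

$$
\|\psi-\tilde\psi\|_h\le e^{-3A}. \tag{C3}
$$

*Decay outside $I$.* We use Agmon's method [15], with weight $\varphi=\min\{(|v|-\tau_0)_+,\tau_1\}$. Multiply the eigenvalue equation by $e^{2\varphi}\psi$ and integrate by parts:

$$
\int x\big((e^\varphi\psi)'\big)^2+\int_{|v|\ge\tau_0}(Y-\mu-x\varphi'^2)e^{2\varphi}\psi^2=\int_{|v|<\tau_0}(\mu-Y)\psi^2\le A+Y_0 .
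$$

Both integrands on the left are nonnegative, because $x\le2x_*$ wherever $\varphi'\ne0$. Restricting them to $|v|\ge\tau-1$ gives

$$
\int_{|v|\ge\tau-1}\big(x\psi'^2+(Y-\mu)\psi^2\big)\le(A+Y_0)e^{-2\tau_1}.
$$

In this region $Y-\mu\ge1$, so $Y+Y_0+1\le(A+Y_0+2)(Y-\mu)$. The part of $\|\psi\|_h$ outside $I$ is thus at most $e^{-\tau_1}\mathrm{poly}$. The Sobolev inequality on the unit intervals $\tau-1\le|v|\le\tau$ gives the same bound for $|\psi(\pm\tau)|$. These poly factors do not depend on $\tau_1$.

*Approximation inside $I$.* On the complex disc $|v|\le2\tau$ we have $|x|\ge x_*/2$. The pair $(\psi,x\psi')$ therefore solves a linear system whose coefficients, $1/x$ and $Y-\mu$, are analytic and bounded by poly there. Since $\int x\psi'^2\le A+Y_0$, the pair has size at most poly at some point of $[0,1]$. Gronwall's inequality then gives $|\psi|\le e^{\rm poly}$ on the disc.

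By Cauchy's estimates, the Taylor polynomial of degree $r+1$ approximates $\psi$ and $\psi'$ on $I$ to within $r2^{-r}e^{\rm poly}$. Subtract from this polynomial the linear function that agrees with it at $\pm\tau$. The result $\tilde\psi$ lies in $\mathcal V$, and

$$
\|\psi-\tilde\psi\|_h\le(P\tau)^{C}\big(e^{-\tau_1}+r2^{-r}e^{\rm poly}\big).
$$

Here $C$ is independent of $\tau_1$ and $r$, and the exponent poly is independent of $r$. Choosing first $\tau_1$ and then $r$ as large enough powers of $P$ proves (C3).

*The eigenvalues.* Each such $\psi$ has squared projection at least $1/2$ onto $\mathcal V$. There are therefore at most $2r$ eigenvalues $\mu_i\le A$. Extend $\psi\mapsto\tilde\psi$ linearly to the span of the first $i+1$ eigenfunctions, where $\mu_i\le A$. This map moves each $L^2$ unit vector by at most $\delta=\sqrt{2r}\,e^{-3A}\le e^{-2A}$ in the norm $\|\cdot\|_h$. It is thus injective, which proves item 2. By the min–max principle,

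$$
\tilde\mu_i+Y_0+1\le\Big(\frac{\sqrt{\mu_i+Y_0+1}+\delta}{1-\delta}\Big)^2\le\mu_i+Y_0+1+e^{-A}.
$$

This proves item 3. ∎

## Appendix D. Evaluation of long sums

We use four standard facts.

- The exponential, the logarithm and the log-gamma function can be evaluated in time polynomial in the number of bits involved [16].
- The complex roots of a rational polynomial, and hence the eigenvalues of a rational matrix, can be approximated in time polynomial in the input length and the number of bits requested [17].
- Suppose a function is analytic and bounded by $F$ on a disc. On the concentric interval of half the radius, its Chebyshev interpolant of degree $n$ has error at most $4F2^{-n}$ [18].
- A polynomial can be summed over an interval of integers in polynomial time, by Faulhaber's formula.

**Lemma 8.** *Let $\Omega>0$ and $c\ge0$, and suppose that $\Omega,c,i,L'$ are at most poly. Over any interval of nonnegative integers bounded by $e^{\rm poly}$, the sums*

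$$
\sum_\kappa\kappa^ie^{-c\kappa}\qquad\text{and}\qquad\sum_kk^i\,q(k),\quad q(k)=\binom Nk\frac{e^{-\Omega k}}{(1+e^{-\Omega})^N},
$$

*can be computed to additive error $e^{-L'}$ in poly time.*

*Proof.* The step $\kappa\mapsto\kappa+1$ acts on the vector $(\kappa^le^{-c\kappa})_{l\le i}$ by a fixed triangular matrix. The first sum is thus a geometric sum of matrices, which we evaluate by repeated doubling. All entries stay below $e^{\rm poly}$.

For the second sum, let $\bar k=N/(1+e^\Omega)\le N/2$. Put $D=3(L'+i\log N+2)$ and $w=D(1+\sqrt{\bar k})$. By Bernstein's inequality, the terms with $|k-\bar k|>w$ total at most $2N^ie^{-D/3}\le e^{-L'}/2$.

If $\bar k\le64D^2$, only $O(D^2)$ terms remain, and we add them directly.

Otherwise $2w\le\bar k/2$. Continue $q$ to the disc $|k-\bar k|\le2w$ using gamma functions. On this disc, the trigamma series gives $|(\log q)''|\le4/\bar k$. At its center, Stirling's formula gives $q=O(1)$ and $(\log q)'=O(1/\bar k)$. Hence $|q|\le e^{O(D^2)}$ on the disc. Replace $q$ by its Chebyshev interpolant of degree $O(D^2)$, and sum the resulting polynomial. ∎

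**Lemma 9.** *Let $X(\kappa)$ be a real symmetric matrix whose entries are rational polynomials of bounded degree. Then*

$$
\log\sum_{\kappa=\kappa_1}^{\kappa_2}\operatorname{tr}e^{-X(\kappa)}
$$

*can be computed to additive error $e^{-L'}$ in time polynomial in $L'$ and the bit length of the input.*

*Proof.* Take the square-free part of $\det(E-X(\kappa))$ as a polynomial in $E$. Call the zeros of its discriminant exceptional points. There are polynomially many of them.

Bisect $[\kappa_1,\kappa_2]$ repeatedly. Stop when a piece contains at most one integer, or when the concentric disc of four times its radius contains no exceptional point. At each level, an exceptional point forces only $O(1)$ further bisections. The number of pieces is therefore polynomial. Single integers are evaluated directly.

On every other piece, the distinct eigenvalue branches do not meet. Each ordered eigenvalue thus extends analytically to the disc, where it is bounded by $\max\|X\|$. Chebyshev interpolation replaces it by a rational polynomial $\pi$ of polynomial degree, with error at most $e^{-L'}/4$.

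It remains to sum $e^{-\pi(\kappa)}$ over the piece. Locate the real roots of $\pi'$ to find the minimum $\pi_0$ of $\pi$ over the integers in it. Put $D=\lceil L'+\log(\kappa_2-\kappa_1+1)+3\rceil$. The integers with $\pi>\pi_0+D$ have relative weight at most $e^{-L'-3}$. The other integers form at most $\deg\pi+1$ runs, which we find from the roots of $\pi-\pi_0-D$. On each run, replace $e^{-(\pi-\pi_0)}$ by its Taylor polynomial of degree $O(D)$ in $\pi-\pi_0$, and sum exactly. Finally, combine the positive contributions through their logarithms. ∎

## Appendix E. Runtime of the algorithm

**Proof of Theorem 3.** It is enough to obtain relative error $O(\epsilon)$ in $Z$. We use the conventions of Appendix B.

*Small $N$.* Suppose $N<P^{C_0}$. Inequality (B3) holds for every $N$. With $t=\omega_c/2$, it bounds all energies in the block $(M,\kappa)$ below by $\omega_c\kappa/2-\mathrm{poly}$. There are at most $2^N$ states for each $\kappa$, and $Z\ge1$. We may therefore discard all $\kappa$ above some poly threshold and diagonalize the remaining blocks. From now on, $N\ge P^{C_0}$.

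*A substitute spectrum.* We keep two families of blocks:

- (a) blocks with $|M-M_*|\le R\sqrt N$ and $\kappa<r$, with their exact energies;
- (b) blocks in $\mathcal W$ with $\kappa\ge r$, with the $\mu_i$ in (C1) replaced by the $r$ numbers $\tilde\mu_i$.

The partition function of this list is

$$
\tilde Z(\beta)=\sum_{\rm(a)}d_Me^{-\beta(\omega_sk_0+\omega_c\kappa)}\operatorname{tr}e^{-\beta B}+\sum_{\rm(b)}d_Me^{-\beta(E_*+\Omega_*k_0+c\kappa)}\operatorname{tr}e^{-\beta\tilde B}. \tag{E1}
$$

In family (b) we have $p\ge r$. By Lemma 7, every $\mu_i\le A$ is then a level of the block, and it is matched by a substitute level within $e^{-A}$.

The unmatched levels are those of the omitted blocks, together with the true and substitute levels in (b) whose index has $\mu_i>A$. All of them are at least $E_{\rm gs}$, since $\tilde\mu_i\ge\mu_i$. Use Lemma 5 and the inequality $d_Me^{-E_*-\Omega_*k_0}\le Z_*$. At $\beta=1$, the total weight of the unmatched levels is at most

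$$
e^{-L}Z_*+N^2(N+1+r)e^{-A}Z_*\le2e^{-L}Z_*. \tag{E2}
$$

*The case $\beta=1$.* By (B6) and (E2), $\tilde Z=Z(1+O(\epsilon))$. It suffices to compute $\tilde Z/Z_*$ to additive error $\epsilon$.

In family (a), $\|B\|\le r(|\Delta|+2\lambda)$. For each of the $r$ values of $\kappa$, the trace $\operatorname{tr}B^n$ is a polynomial in $M$. This is because $B$ has the fixed size $\kappa+1$, and a closed walk crosses each edge of a tridiagonal matrix an even number of times. In family (b), $\|\tilde B\|\le\mathrm{poly}$, and $\operatorname{tr}\tilde B^n$ is a polynomial in $(M,\kappa)$.

Each prefactor in (E1) is at most $Z_*$, and there are at most $2N^2$ terms. We may therefore truncate each matrix exponential at order poly, with error at most $\epsilon/(4N^2)$ in the trace. The truncated traces are polynomials of degree poly in at most two variables, with coefficients bounded by $e^{\rm poly}$. We compute them by multiplying polynomial matrices. In family (a) we use the similar matrix $\mathcal D$ of Lemma 6, whose entries are linear in $M$.

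Expand these polynomials in monomials of $k_0$ and $\kappa$, and write $d_M$ as a difference of two binomial coefficients. The summation regions are rectangles. Each monomial therefore contributes a combination of products of the sums in Lemma 8, with $\Omega=\omega_s$ in (a) and $\Omega=\Omega_*$ in (b). The total time is poly.

*The case $\beta>1$.* The matrix $-B(M,\kappa)$ has the same diagonal as a leading principal submatrix of $-B(N,\kappa)$. Its off-diagonal entries are nonnegative and no larger than the corresponding entries there. Adding a multiple of the identity and expanding the exponential shows that

$$
\operatorname{tr}e^{-\beta B(M,\kappa)}\le\operatorname{tr}e^{-\beta B(N,\kappa)}.
$$

Since $d_M\le N^{k_0}$, the blocks with $M<N$ have relative weight at most $\sum_{k_0\ge1}(Ne^{-\beta\omega_s})^{k_0}$. By (B1), this is at most $\epsilon/3$.

Next, (B1) and (B6) give $Z_*\le2e^{-E_{\rm gs}}$. Every level $E\ge E_{\rm gs}$ satisfies $e^{-\beta E}\le e^{-(\beta-1)E_{\rm gs}}e^{-E}$. By (E2), the unmatched levels therefore have weight at most

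$$
4e^{-L}e^{-\beta E_{\rm gs}}\le4e^{-L}Z(\beta).
$$

The weights of the matched levels change by a factor $1+O(\beta e^{-A})=1+O(\epsilon)$.

It thus suffices to evaluate the $M=N$ part of (E1). Family (a) then consists of at most $r$ matrices of size at most $r$, which we diagonalize. Family (b) is evaluated by Lemma 9, applied to a rational approximation of $X(\kappa)=\beta\,(c\kappa+\tilde B(N,\kappa))$.

*Precision.* The number $\Omega_*$ is either $\omega_s$ or the root of $\tanh(\Omega/2)/\Omega=\omega_c/\lambda^2$ in $[\omega_s,\lambda^2/\omega_c]$. On this interval the left side has derivative at most $-1/\mathrm{poly}$. Bisection therefore finds $\Omega_*$ to poly bits, even at the transition. All other constants come from explicit formulas with Lipschitz constants at most $e^{\rm poly}$, and the edges of $\mathcal W$ may be rounded outward. Poly bits of working precision thus suffice throughout. ∎

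## Appendix F. Thermal averages

**Proof of Corollary 4.** We return to the original units and regard $Z$ as a function of $(\beta\omega_c,\beta\omega_s,\beta g)$. Put $D=2^bN$.

On the sector $K=k$, the operators $\hat n$, $S$ and $V$ have norm at most $2N(k+1)$. By Duhamel's formula and Hölder's inequality, any derivative of order $l$ of the sector's trace is at most $(2N(k+1))^l$ times that trace. Inequality (B2) with $t=\omega_{\min}/2$ gives

$$
H\ge\tfrac12\omega_{\min}K-2g^2N^2/\omega_c .
$$

Each sector has dimension at most $2^N$, and $Z\ge1$. Hence $\langle K^3\rangle\le D^{O(1)}$.

It follows that the derivatives of $\log Z$ of orders one to three are bounded by $D^{O(1)}$. The bound is uniform when the parameters vary by a factor of two. Finite differences with step $\epsilon D^{-C}$, evaluated by Theorem 3, therefore give the first and second derivatives in poly time.

The first derivatives give $\langle\hat n\rangle$, $\langle J_z\rangle$, $\langle V\rangle$ and $\langle H\rangle$. Because $K$ commutes with $H$, the second derivatives give $\langle K^2\rangle$ and $\langle K\hat n\rangle$.

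For $\langle\mathbf J^2\rangle$, note that the singlet subspace of any two spins is invariant under $H$. On it, $H$ acts as $\omega_s$ plus the Hamiltonian of $N-2$ spins. Also, $\vec\sigma^{(1)}\cdot\vec\sigma^{(2)}$ equals $1$ minus four times the singlet projector. For $N\ge2$, this gives

$$
\langle\mathbf J^2\rangle=\frac{N(N+2)}4-N(N-1)\,e^{-\beta\omega_s}\frac{Z_{N-2}}{Z_N}.
$$

For $N=1$, $\mathbf J^2=3/4$.

Finally, the stationarity condition $\langle[H,a^\dagger J_--aJ_+]\rangle=0$ reads $\Delta\langle V\rangle=2g\langle2\hat nJ_z+J_+J_-\rangle$. Put $K'=K-N/2$, and substitute $J_z=K'-\hat n$ and $J_+J_-=\mathbf J^2-J_z^2+J_z$. We obtain

$$
3\langle\hat n^2\rangle=4\langle K'\hat n\rangle-\langle K'^2\rangle+\langle\mathbf J^2\rangle+\langle J_z\rangle-\frac\Delta{2g}\langle V\rangle .
$$

Every term on the right has already been computed. All coefficients and averages are bounded by $D^{O(1)}$, so $O(\log D)$ extra bits of precision give the variance of $\hat n$ to error $\epsilon$. ∎
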